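\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\brho}{\bar\rho}
\newcommand{\del}{\mathrm{Del}}
\newcommand{\wit}{\mathrm{Wit}}
\newcommand{\pow}{\mathrm{pow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Removing slivers with only a polynomial loss in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A net in $\R^d$ can be perturbed so that its Delaunay triangulation has no slivers, but the thickness guaranteed by the algorithm of Boissonnat, Dyer and Ghosh is only $2^{-O(d^2)}$. Bounds polynomial in $1/d$ are known for specially chosen vertex sets, such as lattices. We show that \emph{every} net can be perturbed, by any fixed fraction of its sampling radius, so that it becomes the vertex set of a triangulation of thickness $\Omega(d^{-8})$. No point is added or removed. For a sufficiently fine net $L$ of the flat torus, the triangulation has at most $(d+1)|L|$ simplices of dimension $d$, which is asymptotically the least possible, and in high dimension it is computed deterministically with $O(d^2)$ operations per point. It is not a Delaunay triangulation, and in high dimension no Delaunay triangulation can be this small. We also show that the Delaunay property can be kept if weights and a superexponentially small proportion of extra points are allowed. The thickness, the protection, and the spacing of the witnesses needed to recover the triangulation are then all polynomial in $1/d$.
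\end{abstract}

\section{Introduction}

A net is a point set with neither large holes nor close pairs. In the plane, its Delaunay triangles are well shaped. From dimension three on, its Delaunay triangulation can contain almost flat simplices, called slivers, and the usual remedy is to move or weight the points slightly. Boissonnat, Dyer and Ghosh~\cite{BDG15} used the Lov\'asz local lemma to find a perturbation after which the Delaunay triangulation is protected, is thick, and can be computed as a witness complex. Their method is intended for high dimensions, but its bounds on the protection, the thickness and the spacing of the witnesses are all $2^{-O(d^2)}$. Some lattices, by contrast, have triangulations whose quality is polynomial in $1/d$~\cite{CKW20}. Is an exponential loss unavoidable when the vertices must follow a given unstructured sample? We prove that it is not.

We start from a Freudenthal--Kuhn triangulation that is just coarse enough to survive when its vertices are moved to nearby sample points (Section~\ref{sec:width}). Exponentially many sample points may then remain in each simplex. We show that all of them can be inserted with a polynomial loss of quality, provided they lie near one face of large codimension (Section~\ref{sec:stack}). At this particular scale, every point of space is near a face whose codimension is a constant fraction of $d$, and a matching argument gives each face that we use a simplex of its own (Section~\ref{sec:algo}).

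The results can be summarized as follows. Here $\lambda$ is the sampling radius, and the separation of the net and the perturbation radius are arbitrary fixed fractions of $\lambda$.
\begin{description}
\item[1. Polynomial thickness.] The vertex set is exactly the perturbed net, and all simplices have thickness $\Omega(d^{-8})$, whatever the number of points (Theorem~\ref{thm:main}). Some power of $d$ must be lost, as no $d$-simplex has thickness above $1/d$.

\item[2. Optimal size.] On the flat torus there are at most $(d+1)|L|$ simplices of dimension $d$ (Theorem~\ref{thm:torus}). A Delaunay triangulation has at least $d^{d/2}2^{-O(d)}|L|$ of them (Proposition~\ref{prop:del}).

\item[3. Polynomial time per point.] For large $d$ the algorithm is deterministic, uses $O(d^2)$ operations per point, and evaluates no orientation or in-sphere predicate.

\item[4. Stability.] The triangulation remains valid and thick when its vertices move by up to a constant times $\lambda d^{-6}$. Its coordinates can therefore be rounded to $O(\log d)$ bits below the scale $\lambda$.

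\item[5. A Delaunay version.] With weights, and a proportion $d^{-d}2^{O(d)}$ of additional points, we obtain a weighted Delaunay triangulation of thickness $\Omega(d^{-7/2})$. It equals the weighted witness complex for witnesses of spacing of order $\lambda d^{-4}$ (Theorem~\ref{thm:weighted}).
\end{description}

The first four statements concern growth with $d$. Their constants are very poor, and we claim no improvement in low dimensions. Unlike the algorithm of~\cite{BDG15}, ours uses the coordinates of the points.

\subsection{Previous work}

Slivers have been removed by weighting~\cite{CDEFT00}, by refinement~\cite{Li03} and by perturbation~\cite{ELM00,BDG14}. The thickness obtained in~\cite{BDG14} is $2^{-O(d^3)}$. The bound $2^{-O(d^2)}$ of~\cite{BDG15} is the best published one that we know for a prescribed net, with or without the Delaunay requirement. Both rest on the notion of protection~\cite{BDG13}, which was applied to weighted witness complexes in~\cite{BDGO17}.

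Choudhary, Kachanovich and Wintraecken~\cite{CKW20} showed that Coxeter triangulations have polynomial quality, and that those of type $\tilde A_d$ have relative protection of order $d^{-2}$. Williams and Wintraecken~\cite[Remark~3]{WW25}, whose interpolation estimates depend on thickness, point out the gap between this bound and the unstructured one, and describe the latter as an instance of the curse of dimensionality.

Warping a grid onto input points is a classical idea in mesh generation~\cite{BEG94,MV00}. There the grid is finer than the input, and most of its vertices stay as Steiner points. Our grid is much coarser than the input, and the difficulty is to insert the points that it misses. The matching in Lemma~\ref{lem:host} is analogous to coding for a memory with defective cells~\cite{KT74}. In Section~\ref{sec:weighted} we combine Hall's theorem with a volume count, as is customary for bounded displacement problems~\cite{Lac92}.

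\subsection{Notation}

We mostly use the notation of~\cite{BDG15}, and assume $d\ge2$. A set $L\subset\R^d$ is a \emph{$\lambda$-sample} if every point of $\R^d$ is at distance less than $\lambda$ from a point of $L$. It is a \emph{$(\lambda,\bmu)$-net} if, in addition, distinct points of $L$ are at least $\mu=\bmu\lambda$ apart. This forces $\bmu\le2$. A \emph{$\rho$-perturbation} $L'$ of $L$ is the image of an injection $p\mapsto p'$ with $\|p'-p\|\le\rho$. We write $\rho=\brho\lambda$ and assume $0<\brho\le1$.

A \emph{triangulation} is a locally finite complex of straight simplices whose union is $\R^d$. Nets and triangulations of the flat torus $\T^d=\R^d/\Z^d$ are identified with their periodic lifts.

For a $j$-simplex $\sigma$ with $j\ge1$, let $\Delta(\sigma)$ be its diameter and $D(\sigma)$ its smallest altitude. Its \emph{thickness} is $\Theta(\sigma)=D(\sigma)/(j\Delta(\sigma))$. A face is at least as thick as the simplex, so we only need to consider $d$-simplices.

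The volume of the unit ball is $U_d\le(2\pi e/d)^{d/2}$. A ball of diameter $a$ contains a cube of side $a/\sqrt d$, so its volume is at least $(a/\sqrt d)^d$. We will twice use the bound
\begin{equation}\label{eq:binom}
\binom{6s}{s}\le (6^6/5^5)^s\le 15^s ,
\end{equation}
which comes from expanding $(\frac16+\frac56)^{6s}$.

\section{Width and the Freudenthal--Kuhn triangulation}
\label{sec:width}

\begin{definition}[Width]
The width $w(\sigma)$ of a $d$-simplex $\sigma$ is the smallest distance between two parallel hyperplanes that enclose it.
\end{definition}

Clearly $D(\sigma)\ge w(\sigma)$. For an affine function $\phi$, put $\|\phi\|_\sigma=\max_\sigma|\phi|$. The maximum is attained at a vertex. The width is the largest number such that
\begin{equation}\label{eq:width}
w(\sigma)\,\|\nabla\phi\|\le 2\|\phi\|_\sigma\qquad\text{for all affine }\phi .
\end{equation}
In particular, if $\|\phi\|_\sigma\le A\|\phi\|_{\sigma'}$ for all $\phi$, then $w(\sigma')\ge w(\sigma)/A$.

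\begin{lemma}[Stability from width]\label{lem:stab}
Let $K$ be a triangulation whose $d$-simplices have width at least $w>0$. Move each vertex $v$ to a point $F(v)$ with $\|F(v)-v\|\le w/4$, and extend $F$ affinely to each simplex. Then $F-\mathrm{id}$ is $\frac12$-Lipschitz, $F$ is a homeomorphism of $\R^d$, and $F(K)$ is a triangulation whose $d$-simplices have width at least $w/2$.
\end{lemma}

\begin{proof}
The map $G=F-\mathrm{id}$ has norm at most $w/4$ everywhere. Applying~\eqref{eq:width} to $\langle\xi,G\rangle$ for each unit vector $\xi$ shows that $G$ is $\frac12$-Lipschitz on each $d$-simplex, hence on $\R^d$. For every $y$, the contraction $x\mapsto y-G(x)$ has a unique fixed point. So $F$ is a bi-Lipschitz bijection, and $F(K)$ is a triangulation. The extent of a simplex in any direction changes by at most $w/2$.
\end{proof}

To \emph{stack} an interior point $p$ in a $d$-simplex $\sigma$ is to subdivide $\sigma$ into its $d+1$ \emph{children}, each obtained by replacing one vertex with $p$. The boundary of $\sigma$ is not affected.

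\begin{lemma}[One insertion]\label{lem:one}
If all barycentric coordinates of $p$ in $\sigma$ are at least $t>0$, then $\|\phi\|_\sigma\le\frac2t\|\phi\|_{\sigma'}$ for every child $\sigma'$ and every affine $\phi$.
\end{lemma}

\begin{proof}
Let $p=\sum b_jv_j$, and let $v_i$ be the replaced vertex. Then $b_i\phi(v_i)=\phi(p)-\sum_{j\ne i}b_j\phi(v_j)$, which is at most $2\|\phi\|_{\sigma'}$ in absolute value.
\end{proof}

\begin{definition}[Freudenthal--Kuhn triangulation~\cite{Fre42}]
For $S>0$, the triangulation $K_S$ has one $d$-simplex $\kappa=\kappa(z,\pi)$ for each $z\in\Z^d$ and each permutation $\pi$ of $\{1,\dots,d\}$. Its vertices are
\[
v_i=S\,(z+e_{\pi(1)}+\dots+e_{\pi(i)}),\qquad 0\le i\le d .
\]
\end{definition}

With $y=x/S-z$, the simplex $\kappa$ is given by $1\ge y_{\pi(1)}\ge\dots\ge y_{\pi(d)}\ge0$. For $0<i<d$, the barycentric coordinate of $x$ at $v_i$ is $y_{\pi(i)}-y_{\pi(i+1)}$.

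\begin{lemma}\label{lem:kuhn}
Let $L$ be a $(\lambda,\bmu)$-net and let $4\sqrt d\,\lambda\le S\le5\sqrt d\,\lambda$. Every $d$-simplex $\kappa$ of $K_S$ has $w(\kappa)\ge4\lambda$ and $\Delta(\kappa)\le5d\lambda$. At most $(120/\bmu)^d$ points of $L$ lie within distance $2\lambda$ of $\kappa$.
\end{lemma}

\begin{proof}
The vectors $Se_1,\dots,Se_d$ are all edge vectors of $\kappa$. So its extent in a unit direction $\xi$ is at least $S\max_i|\xi_i|\ge S/\sqrt d$. Its diameter is $S\sqrt d$.

For $x\in\kappa$, round each $y_i$ down to a multiple of $1/(5d)$. This moves $x$ by at most $S/(5\sqrt d)\le\lambda$. The result is described by a nonincreasing sequence of $d$ integers between $0$ and $5d$, and there are $\binom{6d}{d}\le15^d$ such sequences. The points to be counted thus lie in $15^d$ balls of radius $3\lambda$. By comparing volumes, each ball contains at most $(1+6/\bmu)^d\le(8/\bmu)^d$ points of $L$.
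\end{proof}

\section{Stacking many points near a face}
\label{sec:stack}

Stacking $2^d$ points in one simplex takes $\Omega(d/\log d)$ generations of children, and Lemma~\ref{lem:one} loses a factor in each generation. We now show that, near a face of codimension $k$, a run of $k$ generations can be made to cost about as much as a single one. The idea is to give every new point the same small coordinate at each of the $k$ vertices outside the face. These vertices then cancel, all but one, in the difference of two consecutive points.

\begin{lemma}[Width from stacking]\label{lem:stack}
Let $\sigma$ be a $d$-simplex and $\tau$ a face of codimension $k$, with $1\le k\le d$. Let $0<\gamma\le1$, let $r\ge1$ be an integer, and let $q_1,\dots,q_N$ be any points of $\tau$, possibly repeated, with $N\le(k!)^r$. Then there are distinct interior points $q_1',\dots,q_N'$ of $\sigma$ with $\|q_i'-q_i\|\le2\gamma\Delta(\sigma)$ that can be stacked one after another so that every resulting $d$-simplex has width at least
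\[
\Bigl(\frac{\gamma}{16d^2}\Bigr)^{r+1}w(\sigma).
\]
\end{lemma}

\begin{proof}
Put $t=\gamma/(4d^2)$, so that $kt\le\gamma/(4d)$. We identify a point with its vector of barycentric coordinates in $\sigma$. Affine functions then become linear forms on $\R^{d+1}$. Let $\Pi$ be the linear map that sets the coordinates at the vertices of $\tau$ to zero, and let $|\cdot|$ denote the sum of the coordinates.

\emph{The tree.} Cut a word over $\{1,\dots,k\}$ into consecutive segments of length $k$, the last one possibly shorter. Call the word \emph{admissible} if no segment repeats a letter. There are $(k!)^r$ admissible words of length $rk-1$. Let $U$ consist of the first $N$ admissible words in order of length, starting with the empty word. Then $U$ is closed under taking prefixes, and each of its words has at most $r$ segments. Index the given points as $q_u$, $u\in U$.

\emph{The points.} Let $\hat q_u=(1-\gamma)q_u+\gamma c_\tau$, where $c_\tau$ is the barycenter of $\tau$. Its coordinate at each vertex of $\tau$ is at least $\gamma/d$. We treat the words of $U$ in order. When we reach $u$, the current subdivision has a $d$-simplex $\sigma_u$ spanned by $\tau$ and $k$ further vertices $a_1^u,\dots,a_k^u$. For the empty word this is $\sigma$. Define
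\[
g_u=t\sum_{i=1}^k a_i^u,\qquad p_u=\Pi g_u+(1-|\Pi g_u|)\,\hat q_u,\qquad z_u=p_u-g_u .
\]
The vector $g_u$ is nonnegative and $|g_u|=kt$. So $p_u$ is a point of $\sigma$, and
\[
\|p_u-q_u\|\le(kt+\gamma)\Delta(\sigma)\le2\gamma\Delta(\sigma).
\]
The vector $z_u$ is supported on the vertices of $\tau$, and $|z_u|=1-kt$. Its coordinate at each of these vertices is at least
\[
(1-kt)\frac\gamma d-kt\ \ge\ \frac{\gamma}{2d}\ \ge\ t .
\]
Hence $p_u=t\sum_ia_i^u+z_u$ is the barycentric expression of $p_u$ in $\sigma_u$, and all its coefficients are at least $t$. We take $q_u'=p_u$ and stack it in $\sigma_u$. The simplex $\sigma_{ui}$ is the child in which $a_i^u$ is replaced by $p_u$; thus $a_i^{ui}=p_u$, and $a_j^{ui}=a_j^u$ for $j\ne i$.

If $ui\in U$, then $g_{ui}=g_u+t(p_u-a_i^u)$, which we rewrite as
\begin{equation}\label{eq:cancel}
t\,a_i^u=(1+t)\,p_u-p_{ui}+z_{ui}-z_u .
\end{equation}

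\emph{The cost of a segment.} Let $v=ui_1\cdots i_j\in U$, where the letters $i_1,\dots,i_j$ are distinct. We claim that
\begin{equation}\label{eq:segment}
\|\phi\|_{\sigma_u}\le\frac4t\,\|\phi\|_{\sigma_v}\qquad\text{for all affine }\phi .
\end{equation}
Write $M=\|\phi\|_{\sigma_v}$ and $u_l=ui_1\cdots i_l$, with $u_0=u$. Since the letters are distinct, the vertex replaced in passing from $\sigma_{u_{l-1}}$ to $\sigma_{u_l}$ is $a_{i_l}^u$, and $p_{u_0},\dots,p_{u_{j-1}}$ are all vertices of $\sigma_v$. Since $\tau$ is a face of $\sigma_v$, we also have $|\phi(z_{u_l})|\le(1-kt)M$. For $l<j$, Eq.~\eqref{eq:cancel} for the word $u_{l-1}$ and the letter $i_l$ now gives
\[
t\,|\phi(a_{i_l}^u)|\le\bigl(2+t+2(1-kt)\bigr)M\le4M .
\]
For $l=j$, Lemma~\ref{lem:one} applied to $\sigma_{u_{j-1}}$ and its child $\sigma_v$ gives $t\,|\phi(a_{i_j}^u)|\le2M$. The other vertices of $\sigma_u$ belong to $\sigma_v$. This proves~\eqref{eq:segment}.

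Using~\eqref{eq:segment} once for each segment, we get $w(\sigma_u)\ge(t/4)^rw(\sigma)$ for all $u\in U$. If $N\geq1$, every final $d$-simplex is a child of some $\sigma_u$ with $u\in U$. By Lemma~\ref{lem:one} its width is at least $(t/4)^{r+1}w(\sigma)$.
\end{proof}

\section{Turning nets into thick triangulations}
\label{sec:algo}

Let $L$ be a $(\lambda,\bmu)$-net, and fix $S$ between $4\sqrt d\,\lambda$ and $5\sqrt d\,\lambda$. For each vertex $v$ of $K_S$ choose a point $F(v)\in L$ with $\|F(v)-v\|<\lambda$. We call these points \emph{anchors}; they will not be moved. By Lemmas~\ref{lem:stab} and~\ref{lem:kuhn}, $F$ extends to a $\frac32$-Lipschitz homeomorphism that moves no point by more than $\lambda$. The complex $F(K_S)$ is a triangulation, and its $d$-simplices satisfy
\begin{equation}\label{eq:base}
w(F(\kappa))\ge2\lambda,\qquad \Delta(F(\kappa))\le5d\lambda+2\lambda\le6d\lambda .
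\end{equation}
Algorithm~\ref{alg} inserts the remaining points. It uses the parameters
\[
m=\Bigl\lceil\frac{400}{\brho^2}\Bigr\rceil,\qquad s=\Bigl\lfloor\frac d{12m}\Bigr\rfloor,\qquad k=5s,\qquad \gamma=\frac{\brho}{48d}.
\]
We assume that $d\ge169m^2$, and treat the finitely many smaller dimensions at the end of Section~\ref{sec:correct}. Under this assumption,
\begin{equation}\label{eq:s}
s\ge\frac d{13m}\ge\sqrt d\ge m .
\end{equation}

\begin{algorithm}[ht]
\caption{Thick triangulation of a perturbed net}\label{alg}
\begin{algorithmic}
\STATE {\bf Input:} $L$, $\lambda$, $\rho$
\STATE choose the anchors
\FOR{each point $p\in L$ that is not an anchor}
\STATE find $x$ with $\|F(x)-p\|\le\rho/4$
\STATE find a special face $\tau$ and $\bar x\in\tau$ with $\|x-\bar x\|\le\rho/3$ (Lemma~\ref{lem:dense})
\STATE assign $p$ to the host of $\tau$ (Lemma~\ref{lem:host}), with target $q=F(\bar x)$
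\ENDFOR
\FOR{each simplex $\kappa$ that has received points, as the host of a face $\tau$}
\STATE apply Lemma~\ref{lem:stack} to $F(\kappa)$, its face $F(\tau)$ and the targets
\STATE for each of these points $p$, with target $q$, set $p'=q'$
\ENDFOR
\STATE {\bf Output:} the perturbed set $L'$ and the subdivision $T$ of $F(K_S)$
\end{algorithmic}
\end{algorithm}

\subsection{Special faces and their hosts}

Lemma~\ref{lem:stack} handles only one face in each simplex. We therefore need a family of faces that comes close to every point and yet does not outnumber the $d$-simplices.

Let $n=6ms\le d/2$. Split $\{1,\dots,n\}$ into $m$ blocks of size $6s$, and let $\mathcal I$ be the family of $k$-element sets that are contained in a block. By~\eqref{eq:binom} and~\eqref{eq:s},
\begin{equation}\label{eq:family}
|\mathcal I|=m\binom{6s}{s}\le2^s\,15^s\le2^k .
\end{equation}

\begin{definition}[Special face]
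For a $d$-simplex $\kappa$ of $K_S$ and $I\in\mathcal I$, let $\kappa^I$ be the face obtained by deleting the vertices $v_{2j-1}$, $j\in I$. The faces of this form, which have codimension $k$, are called special.
\end{definition}

\begin{lemma}[Special faces are dense]\label{lem:dense}
For every $x\in\kappa$ there are $I\in\mathcal I$ and $\bar x\in\kappa^I$ with $\|x-\bar x\|\le\rho/3$.
\end{lemma}

\begin{proof}
For $1\le j\le n$, let $\delta_j=y_{\pi(2j-1)}-y_{\pi(2j)}$ be the barycentric coordinate of $x$ at $v_{2j-1}$. In some block the $\delta_j$ add up to at most $1/m$. Remove from this block the indices of the $s$ largest $\delta_j$, and let $I$ be what remains. If the removed values add up to $a$, then $\delta_j\le a/s$ for $j\in I$, and so
\[
\sum_{j\in I}\delta_j^2\le\frac as\Bigl(\frac1m-a\Bigr)\le\frac1{4sm^2}.
\]
For each $j\in I$, replace $y_{\pi(2j-1)}$ and $y_{\pi(2j)}$ by their mean. This respects the order of the coordinates, so it gives a point $\bar x\in\kappa^I$. By~\eqref{eq:s},
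\[
\|x-\bar x\|^2=\frac{S^2}2\sum_{j\in I}\delta_j^2\le\frac{25d\lambda^2}{8sm^2}\le\frac{325\lambda^2}{8m}\le\frac{\rho^2}9 .\qedhere
\]
\end{proof}

\begin{lemma}[Hosts]\label{lem:host}
One can choose for each special face a $d$-simplex of $K_S$ containing it, called its host, so that distinct special faces have distinct hosts. The choice can be made invariant under translations by $S\Z^d$, and is described by a table computable in time $2^{O(d)}$.
\end{lemma}

\begin{proof}
Exchanging $\pi(2j-1)$ and $\pi(2j)$ changes only the vertex $v_{2j-1}$ of $\kappa(z,\pi)$. The exchanges with $j\le n$ partition the $d$-simplices into classes of size $2^n$. Identify each class with the cube $\{0,1\}^n$, where bit $j$ records whether $\pi(2j-1)>\pi(2j)$. The face $\kappa^I$ determines, and is determined by, the class of $\kappa$, the set $I$, and the bits of $\kappa$ outside $I$. So the special faces of a class correspond to the subcubes whose set of free coordinates belongs to $\mathcal I$, and every simplex of a subcube contains the corresponding face.

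Each of these subcubes has $2^k$ elements, and by~\eqref{eq:family} each element of the cube lies in at most $2^k$ of them. Any $j$ subcubes therefore cover at least $j$ elements, and Hall's theorem provides distinct representatives. We compute them once by bipartite matching, and use them in every class.
\end{proof}

\subsection{Correctness and thickness}
\label{sec:correct}

A point $p$ and its target $q=F(\bar x)$ satisfy
\[
\|p-q\|\le\frac\rho4+\frac32\cdot\frac\rho3=\frac{3\rho}4 .
\]
The point $\bar x$ lies in the host $\kappa$, and $\|q-\bar x\|\le\lambda$. Thus $p$ is within $2\lambda$ of $\kappa$, and by Lemma~\ref{lem:kuhn} the host receives at most $(120/\bmu)^d$ points. By Lemma~\ref{lem:host}, all their targets lie in one face of $F(\kappa)$ of codimension $k$.

Since $k/e\ge s\ge\sqrt d$, Eq.~\eqref{eq:s} gives
\[
\log k!\ \ge\ k\log\frac ke\ \ge\ \frac{5d}{13m}\cdot\frac{\log d}2\ \ge\ \frac{d\log d}{6m}.
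\]
Lemma~\ref{lem:stack} therefore applies with
\[
r=\Bigl\lceil\frac{6m\log(120/\bmu)}{\log d}\Bigr\rceil .
\]
It moves each target by at most $2\gamma\cdot6d\lambda=\rho/4$, so $\|p'-p\|\le\rho$. Stacking does not subdivide the boundary of any $F(\kappa)$. Hence the subdivisions fit together into a triangulation $T$, whose vertices are the anchors and the points $p'$. These are all distinct, so they form a $\rho$-perturbation of $L$.

Put $\alpha=\gamma/(16d^2)=\brho/(768d^3)$. By~\eqref{eq:base} and Lemma~\ref{lem:stack}, every $d$-simplex of $T$ has width at least $2\lambda\alpha^{r+1}$. As $d\ge169m^2\ge768/\brho$, we have $\alpha\ge d^{-4}$, and hence
\[
\alpha^{r-1}\ge d^{-4(r-1)}\ge(\bmu/120)^{24m}.
\]
This factor is absent when $d\ge(120/\bmu)^{6m}$, because then $r=1$. The remaining factor is $2\lambda\alpha^2\ge6\cdot2^{-21}\brho^2\lambda d^{-6}$.

Suppose finally that $d<169m^2$. Here any bound independent of $L$ will do. Assign each point $p$ that is not an anchor to a simplex $F(\kappa)$ containing it. By Lemma~\ref{lem:kuhn}, each simplex receives at most $N=(120/\bmu)^d$ points. Treat them in turn: take a $d$-simplex of the current subdivision of $F(\kappa)$ that contains $p$, move $p$ a fraction $\gamma$ of the way to its barycenter, and stack it there. The displacement is less than $\rho$, and the barycentric coordinates are at least $\gamma/(d+1)$. By Lemma~\ref{lem:one}, the final widths are at least $2\lambda(\gamma/(2d+2))^N$. Only finitely many $d$ are concerned, so this is at least $\lambda$ times a positive function of $\bmu$ and $\brho$.

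Together with $D(\sigma)\ge w(\sigma)$, these estimates give our main result.

\begin{theorem}\label{thm:main}
For all $0<\bmu\le2$ and $0<\brho\le1$ there is a constant $c=c(\bmu,\brho)>0$ with the following property. For every $d\ge2$, every $(\lambda,\bmu)$-net of $\R^d$ has a $\brho\lambda$-perturbation that is the vertex set of a triangulation $T$ of $\R^d$, all of whose $d$-simplices satisfy
\[
\Delta(\sigma)\le6d\lambda,\qquad w(\sigma)\ge\frac{6c\lambda}{d^{6}},\qquad \Theta(\sigma)\ge\frac c{d^8}.
\]
Let $m=\lceil400/\brho^2\rceil$. For $d\ge169m^2$ these bounds hold with $c=2^{-21}\brho^2(\bmu/120)^{24m}$, and for $d\ge(120/\bmu)^{6m}$ they hold with $c=2^{-21}\brho^2$.
\end{theorem}

By Lemma~\ref{lem:stab}, the vertices of $T$ can afterwards be moved by up to $\frac32c\lambda d^{-6}$, at the cost of halving the bound on the width. In particular they can be rounded to a cubical grid of spacing $3c\lambda d^{-13/2}$.

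\subsection{Size and running time}

To count simplices and operations we work on the torus, as in~\cite{BDG15}. An operation is an arithmetic operation, a comparison, a floor, or a memory access.

\begin{theorem}\label{thm:torus}
Let $L$ be a $(\lambda,\bmu)$-net of $\T^d$ with $\lambda\le1/(20\sqrt d)$. Then $T$ in Theorem~\ref{thm:main} can be chosen to be a triangulation of $\T^d$ with at most $(d+1)|L|$ simplices of dimension $d$. For $d\ge169m^2$, Algorithm~\ref{alg} lists its vertices and $d$-simplices in $O(d^2\log(2/\brho)\,|L|)$ operations, with an absolute implied constant.
\end{theorem}

\begin{proof}
The interval allowed for $1/S$ has length at least $1$, so we may take $1/S$ to be an integer, necessarily at least $4$. Then $K_S$ descends to a simplicial complex on $\T^d$, and we make all choices periodically.

The balls of radius $\lambda$ around the points of $L$ cover the torus, so
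\[
|L|\ge\frac1{U_d\lambda^d}\ge\Bigl(\frac{\sqrt d}{5\lambda}\Bigr)^d\ge(4d)^d .
\]
Since $d!\le(\frac{d+1}2)^d\le(\frac{3d}4)^d$, the number of $d$-simplices of $K_S$ is
\[
d!\,S^{-d}\le\Bigl(\frac{3\sqrt d}{16\lambda}\Bigr)^d\le|L| .
\]
Each insertion adds $d$ simplices, which gives the bound on the size.

The table of hosts costs $2^{O(d)}=O(|L|)$. To find the anchors, round each point of $L$ to the nearest point of $S\Z^d$, and keep for each grid point the first sample point at distance less than $\lambda$. One evaluation of $F$ then takes a sort and a combination of $d+1$ anchors, that is, $O(d^2)$ operations.

Given $p$, put $x_0=p$ and $x_{j+1}=p-(F(x_j)-x_j)$. By Lemma~\ref{lem:stab},
\[
\|F(x_j)-p\|=\|x_j-x_{j+1}\|\le2^{-j}\lambda ,
\]
so $\lceil\log_2(4/\brho)\rceil$ steps produce the point $x$. Finding $\bar x$, the host, and the index of the host in an array of the simplices of $K_S$ takes $O(d^2)$ operations. The same bound holds for generating the next admissible word, computing $p_u$, and listing the $d+1$ children.
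\end{proof}

By Barnette's lower bound theorem~\cite{Bar73}, a triangulation of a connected closed $d$-manifold with $|L|$ vertices has at least $d|L|-(d+2)(d-1)$ simplices of dimension $d$. The size in Theorem~\ref{thm:torus} is thus optimal up to a factor $1+O(1/d)$. A standard volume argument shows that nothing comparable is possible for Delaunay triangulations.

\begin{proposition}\label{prop:del}
A Delaunay triangulation of a $\rho$-perturbation of a $(\lambda,\bmu)$-net $L$ of $\T^d$ has at least $(\bmu\sqrt d/11)^d\,|L|$ simplices of dimension $d$.
\end{proposition}

\begin{proof}
The perturbed set is a $2\lambda$-sample, so every Delaunay $d$-simplex has circumradius at most $2\lambda$. The simplex is covered by the cones from its circumcenter over its facets. By Hadamard's inequality, its volume is at most $(d+1)(2\lambda)^d/d!\le(11\lambda/d)^d$. On the other hand, the open balls of diameter $\mu$ around the points of $L$ are disjoint, so $|L|\le(\sqrt d/\mu)^d$.
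\end{proof}

\section{Weighted Delaunay and witness complexes}
\label{sec:weighted}

We now keep the vertices of the grid as additional points instead of moving them onto the sample. The grid can then be fine enough for every sample point to have its own simplex, while still having far fewer vertices than the sample when $d$ is large. In this section $\rho\le\mu$, and we also regard a simplex as its set of vertices.

\begin{definition}[Weighted complexes]
Let $P\subset\R^d$ be locally finite, let $\omega:P\to\R$, and put $\pow(x,p)=\|x-p\|^2-\omega(p)$. A finite nonempty set $\tau\subset P$ belongs to $\del_\omega(P)$ if some $x$ satisfies $\pow(x,p)\le\pow(x,q)$ for all $p\in\tau$ and $q\in P$. It is $\eta$-power-protected at $x$ if, moreover, the difference is at least $\eta$ whenever $q\notin\tau$. A point $x$ witnesses $\tau$ if $\pow(x,p)\le\pow(x,q)$ for all $p\in\tau$ and $q\in P\setminus\tau$. The complex $\wit_\omega(P,W)$ consists of the sets all of whose nonempty subsets are witnessed by points of $W$.
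\end{definition}

We use the lifting $\ell(p)=\|p\|^2-\omega(p)$. If $g$ is an affine function with gradient $2x$, then $\pow(x,p)$ and $\ell(p)-g(p)$ differ by a constant independent of $p$. So $\tau\in\del_\omega(P)$ exactly when some affine $g$ satisfies $g\le\ell$ on $P$ with equality on $\tau$.

\subsection{One point per simplex}

Identify $\R^d$ with the hyperplane $x_0+\dots+x_d=0$ of $\R^{d+1}$, and now put $S=\rho\sqrt d/3$. The hyperplanes $x_i-x_j\in S\Z$ define the Coxeter triangulation of type $\tilde A_d$ (see~\cite{CKW20}). Its vertices form the lattice $\Lambda=SA_d^*$, which consists of the points with all $x_i-x_j\in S\Z$ and has density $\sqrt{d+1}\,S^{-d}$. Its $d$-simplices, called \emph{alcoves}, are the images of
\[
x_0\ge x_1\ge\dots\ge x_d\ge x_0-S
\]
under coordinate permutations and translations by $\Lambda$. Each barycentric coordinate of an alcove is some $(x_i-x_j)/S$ plus an integer. An alcove has volume $S^d/(d!\sqrt{d+1})\le(\rho/\sqrt d)^d$, and diameter at most $S\sqrt{d+1}/2\le R$, where $R=\rho d/4$.

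The lower density of $L$ is at least $1/(U_d\lambda^d)$. The ratio of the density of $\Lambda$ to that of $L$ is therefore at most
\begin{equation}\label{eq:ratio}
\sqrt{d+1}\,\Bigl(\frac{3\sqrt{2\pi e}}{\brho d}\Bigr)^d\le\Bigl(\frac{18}{\brho d}\Bigr)^d .
\end{equation}

The open balls $B(p,\rho/2)$, $p\in L$, are disjoint, and each has at least the volume of an alcove. So any $j$ of them meet at least $j$ alcoves. Each meets finitely many, so Hall's theorem gives distinct alcoves $\kappa(p)$ such that $\kappa(p)$ meets $B(p,\rho/2)$. Take a point of the intersection and move it a fraction $1/d$ of the way to the barycenter of $\kappa(p)$. The resulting point $p'$ is within $\rho$ of $p$, and its barycentric coordinates are at least
\[
\beta=\frac1{d(d+1)} .
\]
Let $P=L'\cup\Lambda$, and let $T$ be obtained by stacking each $p'$ in $\kappa(p)$.

Let $b_0,\dots,b_d$ be the barycentric coordinates of $\kappa(p)$. Those of its $i$th child are $b_i/b_i(p')$ and $b_j-b_j(p')\,b_i/b_i(p')$ for $j\ne i$. Their gradients have norm at most $\sqrt2/(S\beta)$. All altitudes in $T$ are thus at least $S\beta/\sqrt2$, and every $d$-simplex has thickness at least
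\begin{equation}\label{eq:thick2}
\frac{\sqrt2\,\beta}{d\sqrt{d+1}}\ge(d+1)^{-7/2}.
\end{equation}

\subsection{Weights and protection}

Let $\psi$ be the piecewise linear function that agrees with $t\mapsto t^2$ on $S\Z$. It is convex, its slope jumps by $2S$ at each point of $S\Z$, and $0\le\psi(t)-t^2\le S^2/4$. Put
\[
h(x)=\frac1{d+1}\sum_{i<j}\psi(x_i-x_j),\qquad
\eta=\frac{\beta S^2}{2(d+1)}=\frac{\rho^2}{18(d+1)^2}.
\]
Define the weights by $\ell=h$ on $\Lambda$ and $\ell=h-\eta$ on $L'$. Since $\sum_{i<j}(x_i-x_j)^2=(d+1)\|x\|^2$, we have $\omega=0$ on $\Lambda$ and $-dS^2/8\le\omega\le\eta$ on $L'$. In particular $|\omega|\le R^2$.

\begin{lemma}[Protection]\label{lem:prot}
Every $d$-simplex of $T$ is $\eta$-power-protected, and $\del_\omega(P)=T$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $d$-simplex of $T$, and let $g_\sigma$ be the affine function equal to $\ell$ on its vertices. Let $\kappa$ be the alcove containing $\sigma$, with barycentric coordinates $b_j$, and let $h_\kappa$ be the affine function equal to $h$ on $\kappa$. If $\sigma=\kappa$, then $g_\sigma=h_\kappa$. If $\sigma$ is the $i$th child of $\kappa=\kappa(p)$, then $g_\sigma=h_\kappa-\eta\,b_i/b_i(p')$, and at the replaced vertex $\ell-g_\sigma=\eta/b_i(p')\ge\eta$.

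Any other point $q\in P$ that is not a vertex of $\sigma$ lies outside $\kappa$, so $\nu=\max_j(-b_j(q))$ is positive. In fact $\nu\ge\beta$. If $q\in\Lambda$, the $b_j(q)$ are integers. If $q\in L'$, each $(q_i-q_j)/S$ with $i\neq j$ is, modulo $1$, the sum of a nonempty proper subset of the barycentric coordinates of $q$ in its own alcove, and so is at distance at least $\beta$ from $\Z$.

Each term of $h$ is at least its affine piece on $\kappa$. For the term belonging to the facet that realizes $\nu$, the excess is at least $2S^2\nu/(d+1)=4\eta\nu/\beta$. Hence
\[
\ell(q)-g_\sigma(q)\ \ge\ \frac{4\eta\nu}\beta-\eta-\frac{\eta\nu}\beta\ \ge\ \eta .
\]
This proves the protection, and $T\subseteq\del_\omega(P)$.

Conversely, let $g\le\ell$ be affine with equality on $\tau$. Let $\sigma\in T$ be a $d$-simplex containing the barycenter $x$ of $\tau$. As $g\le g_\sigma$ at the vertices of $\sigma$, we have $g(x)\le g_\sigma(x)$. But $g_\sigma\le g$ on $\tau$, strictly at any point that is not a vertex of $\sigma$. So $\tau$ is a face of $\sigma$.
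\end{proof}

\subsection{Witnesses}

The first inclusion in the next lemma is de Silva's theorem~\cite{dS08}; we recall a known short proof because $P$ is infinite. For the second we use the averaging argument of~\cite{BDGO17}.

\begin{lemma}\label{lem:wit}
If $W$ is an $\e$-sample with $\e\le\rho/(45(d+1)^4)$, then $\wit_\omega(P,W)=T$.
\end{lemma}

\begin{proof}
Let $\tau\in\wit_\omega(P,W)$, and assume by induction that its proper faces are in $T$. A witness gives an affine $g$ with $g\ge\ell$ on $\tau$ and $g\le\ell$ on $P\setminus\tau$, such that the set $\tau_0$ of points of $\tau$ where $g=\ell$ is nonempty. If $\tau_0\ne\tau$, take an affine $g_0\le\ell$ with equality on $\tau_0$, and move $g$ linearly towards $g_0$ until equality first holds at another point of $\tau$. The inequalities are preserved. Repeating this, we reach $\tau_0=\tau$, so $\tau\in\del_\omega(P)=T$.

Now let $\tau$ be a face of a $d$-simplex $\sigma\in T$. Consider $\sigma$ together with its neighbors across the facets that contain $\tau$. These are at most $d+1$ simplices, and their common vertices are exactly those of $\tau$. By averaging their affine functions, we see that $\tau$ is $\eta/(d+1)$-power-protected at some point $z$.

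Let $p\in\tau$. Some point of $\Lambda$ is within $R$ of $z$, so $\pow(z,p)\le R^2$ and $\|z-p\|\le\sqrt2R$. Take $x\in W$ with $\|x-z\|<\e$. As $\e\le R/2$, we have $\|x-p\|\le2R$ and $\pow(x,p)\le5R^2$. Let $q\in P\setminus\tau$. If $\|q-p\|\ge5R$, then $\pow(x,q)\ge8R^2$. Otherwise,
\[
\pow(x,q)-\pow(x,p)=\pow(z,q)-\pow(z,p)-2\langle x-z,q-p\rangle\ge\frac\eta{d+1}-10\e R\ge0 .
\]
So $x$ witnesses $\tau$. Every simplex of $T$ thus has a witness in $W$, and $T\subseteq\wit_\omega(P,W)$.
\end{proof}

Eqs.~\eqref{eq:ratio} and~\eqref{eq:thick2} and the last two lemmas yield the following statement, whose constants are explicit in every dimension.

\begin{theorem}\label{thm:weighted}
Let $L$ be a $(\lambda,\bmu)$-net of $\R^d$ and let $\rho\le\mu$. There are a lattice $\Lambda$, of density at most $(18/(\brho d))^d$ times the lower density of $L$, a $\rho$-perturbation $L'$, and weights $|\omega|\le\rho^2d^2/16$ on $P=L'\cup\Lambda$, such that:
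\begin{enumerate}
\item $\del_\omega(P)$ is a triangulation with vertex set $P$;
\item its $d$-simplices have thickness at least $(d+1)^{-7/2}$ and are $\rho^2/(18(d+1)^2)$-power-protected;
\item $\wit_\omega(P,W)=\del_\omega(P)$ for every $\e$-sample $W$ with $\e\le\rho/(45(d+1)^4)$.
\end{enumerate}
\end{theorem}

These weights may be much larger than those of sliver exudation~\cite{CDEFT00}, and a point need not lie in its own power cell.

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:torus} show that the irregularity of a sample does not by itself force an exponential loss in the quality of a triangulation, or in its size or construction time per point. One consequence concerns interpolation. Suppose that the Hessian of $f$ has operator norm at most $H$, and apply~\eqref{eq:width} to the difference between the linear interpolant of $f$ on $\sigma$ and a first order Taylor polynomial of $f$. The error in the gradient is at most $H\Delta(\sigma)^2/w(\sigma)$, which is $O(d^8H\lambda)$ on the triangulation of Theorem~\ref{thm:main}.

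We have not tried to optimize the exponent $8$. A more serious limitation is the dependence on the perturbation. For fixed $\bmu$, the bound of Theorem~\ref{thm:main} stays polynomial in $1/d$ when $\brho$ is as small as $1/\sqrt{\log d}$, but not when $\brho$ is a negative power of $d$. We do not know whether every net has a triangulation of polynomial thickness with no perturbation at all, nor whether the lattice $\Lambda$ can be removed from Theorem~\ref{thm:weighted}.

\begin{thebibliography}{CDE+00}

\bibitem[Bar73]{Bar73} D.~Barnette. Graph theorems for manifolds. \emph{Israel J. Math.} 16, 1973.

\bibitem[BDG13]{BDG13} J.-D.~Boissonnat, R.~Dyer and A.~Ghosh. The stability of Delaunay triangulations. \emph{Internat. J. Comput. Geom. Appl.} 23, 2013. arXiv:1304.2947.

\bibitem[BDG14]{BDG14} J.-D.~Boissonnat, R.~Dyer and A.~Ghosh. Delaunay stability via perturbations. \emph{Internat. J. Comput. Geom. Appl.} 24, 2014. arXiv:1310.7696.

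\bibitem[BDG15]{BDG15} J.-D.~Boissonnat, R.~Dyer and A.~Ghosh. A probabilistic approach to reducing the algebraic complexity of computing Delaunay triangulations. arXiv:1505.05454, 2015.

\bibitem[BDGO17]{BDGO17} J.-D.~Boissonnat, R.~Dyer, A.~Ghosh and S.~Oudot. Only distances are required to reconstruct submanifolds. \emph{Comput. Geom.} 66, 2017. arXiv:1410.7012.

\bibitem[BEG94]{BEG94} M.~Bern, D.~Eppstein and J.~Gilbert. Provably good mesh generation. \emph{J. Comput. System Sci.} 48, 1994.

\bibitem[CDE+00]{CDEFT00} S.-W.~Cheng, T.~K.~Dey, H.~Edelsbrunner, M.~A.~Facello and S.-H.~Teng. Sliver exudation. \emph{J. ACM} 47, 2000.

\bibitem[CKW20]{CKW20} A.~Choudhary, S.~Kachanovich and M.~Wintraecken. Coxeter triangulations have good quality. \emph{Math. Comput. Sci.} 14:141--176, 2020.

\bibitem[dS08]{dS08} V.~de Silva. A weak characterisation of the Delaunay triangulation. \emph{Geom. Dedicata} 135, 2008.

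\bibitem[ELM+00]{ELM00} H.~Edelsbrunner, X.-Y.~Li, G.~Miller, A.~Stathopoulos, D.~Talmor, S.-H.~Teng, A.~\"Ung\"or and N.~Walkington. Smoothing and cleaning up slivers. In \emph{Proc. 32nd ACM Symposium on Theory of Computing}, 2000.

\bibitem[Fre42]{Fre42} H.~Freudenthal. Simplizialzerlegungen von beschr\"ankter Flachheit. \emph{Ann. of Math.} 43, 1942.

\bibitem[KT74]{KT74} A.~V.~Kuznetsov and B.~S.~Tsybakov. Coding in a memory with defective cells. \emph{Problemy Peredachi Informatsii} 10, 1974.

\bibitem[Lac92]{Lac92} M.~Laczkovich. Uniformly spread discrete sets in $\R^d$. \emph{J. London Math. Soc.} 46, 1992.

\bibitem[Li03]{Li03} X.-Y.~Li. Generating well-shaped $d$-dimensional Delaunay meshes. \emph{Theoret. Comput. Sci.} 296, 2003.

\bibitem[MV00]{MV00} S.~A.~Mitchell and S.~A.~Vavasis. Quality mesh generation in higher dimensions. \emph{SIAM J. Comput.} 29, 2000.

\bibitem[WW25]{WW25} D.~M.~Williams and M.~Wintraecken. Error estimates for the interpolation and approximation of gradients and vector fields on protected Delaunay meshes in $\R^d$. arXiv:2505.18987, 2025.

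\end{thebibliography}

\end{document}
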